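# Exact Bounds on the Folding Entropy of the Square-Diagonal Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the entropy per triangle of phantom folding of the square-diagonal lattice satisfies $0.23106<s<0.23344$. Both ends improve on the known bounds, and the interval excludes the accepted value $s\simeq0.2299(1)$ as well as the later cluster variation estimate $0.2301$. The folding problem is mapped onto a four-state Potts model with a face interaction. The lower bound then follows from the eigenvalues of a $2\times2$ and a $3\times3$ matrix, and the upper bound from a sharpened comparison with the solvable dense loop gas.

## 1. Introduction

Lattice folding is a simple model for a polymerized membrane with rigid bonds. In its phantom version the membrane may pass through itself, and the basic quantity is the growth rate of the number of folded states. For the triangular lattice this entropy was estimated in [1] and obtained exactly in [2].

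The square-diagonal lattice was introduced by Di Francesco [3], who mapped its foldings onto a gas of loops of two colors. He derived the following bounds on the entropy per triangle:

$$0.22907\ldots<s\le 0.23352\ldots\tag{1.1}$$

His main result, extrapolated from transfer matrix data, is

$$s\simeq0.2299(1).\tag{1.2}$$

This value was recovered to three digits in [4]. The cluster variation calculation of Cirillo, Gonnella and Pelizzola [5] gave $4s\simeq0.9204$, that is $s\simeq0.2301$. The subject is reviewed in [6]. We know of no later improvement of (1.1) or (1.2).

In this paper we prove that

$$\boxed{\,0.23106<s<0.23344\,}\tag{1.3}$$

The estimate (1.2) is therefore too small by more than eleven times its quoted error, and the estimate of [5] is also excluded. The width of the rigorous interval is nearly halved, mostly from below. Every numerical step can be checked by hand.

The tools have their own history. The relation between two-color loop gases and coupled Potts models is discussed, for example, by Fendley and Jacobsen [7]. Lower bounds from Rayleigh quotients were used by Calkin and Wilf [8], and with weighted trial vectors in [9,10]. Our upper bound refines the Hölder argument of [3]. What we add is a form of the folding problem in which a very small trial vector is effective, and a quantitative estimate of the loss in the Hölder argument.

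In Sect. 2 we rewrite the loop gas as a cluster model and as a Potts model. The lower bound is derived in Sect. 3 and the upper bound in Sect. 4. Sect. 5 compares the result with the earlier numerical work.

## 2. The Folding Problem

### 2.1. The Two-Color Loop Gas

Let $S$ be the square lattice formed by the long edges. Each of its faces contains four triangles. We take $S$ to be an $n\times n$ torus, with $n\ge6$ even.

We start from the loop formulation of [3, Sect. 2.2]. Each face of $S$ carries two black arcs, which cut off two opposite corners, and two white arcs, which cut off the other two. The arcs end at the midpoints of the edges, so there are two possible colorings per face. Arcs of the same color join into $N_b$ black loops and $N_w$ white loops, and

$$Z_{SD}=\sum_{\rm colorings}2^{N_b+N_w},\qquad s=\lim_{n\to\infty}\frac{\log Z_{SD}}{4n^2}.\tag{2.1}$$

Cutting the torus open changes the number of lines by $O(n)$, so free boundaries give the same entropy.

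### 2.2. Cluster Reformulation

Split the vertices of $S$ into the two checkerboard classes $A$ and $B$. Each face has one diagonal joining two $A$-vertices and one joining two $B$-vertices.

Call a face *open* if its black arcs cut off the $B$-corners, and *closed* otherwise. Let $\omega$ be the set of open faces. We draw **both** diagonals in every open face and none in a closed face. Diagonals are not regarded as connected where they cross. This defines a graph on $A$ and a graph on $B$, each with $|\omega|$ edges. Let $k_A$ and $k_B$ be their numbers of clusters, isolated vertices included, and put $k=k_A+k_B$.

In an open face the black arcs run along the $A$-diagonal and the white arcs run along the $B$-diagonal. In a closed face the black arcs separate the two $A$-corners and the white arcs separate the two $B$-corners. Hence the black loops are the boundaries of the thickened $A$-clusters, and the white loops are the boundaries of the thickened $B$-clusters. Euler's relation gives

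$$N_b=2k_A+|\omega|-\frac{n^2}{2}-2g_A,\qquad N_w=2k_B+|\omega|-\frac{n^2}{2}-2g_B,\tag{2.2}$$

where $g_A,g_B\in\{0,1\}$ are the total genera of the two thickened graphs. Up to a factor between $1/16$ and $1$, the partition function $Z_{SD}$ is therefore $2^{-n^2}Z$, with

$$Z=\sum_\omega W(\omega),\qquad W(\omega)=4^{|\omega|+k(\omega)}.\tag{2.3}$$

Writing $\kappa=\lim Z^{1/n^2}$, we have

$$e^{4s}=\frac{\kappa}{2}.\tag{2.4}$$

### 2.3. Spin Model and Transfer Matrix

Attach a spin $\sigma\in\{1,2,3,4\}$ to each vertex of $S$. For a face $f$ with spins $\sigma_1,\sigma_2,\sigma_3,\sigma_4$ in cyclic order, set $\Delta_f=\delta_{\sigma_1,\sigma_3}\delta_{\sigma_2,\sigma_4}$.

Consider any portion of $S$ with $V$ vertices, and give its faces fugacities $u_f$. Expanding the product as Fortuin and Kasteleyn do [11], we get

$$\sum_\sigma\prod_f(1+u_f\Delta_f)=\sum_\omega4^{k(\omega)}\prod_{f\in\omega}u_f=4^V\sum_\omega4^{c(\omega)}\prod_{f\in\omega}\frac{u_f}{16}.\tag{2.5}$$

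Here $c=2|\omega|-V+k$ is the total number of independent cycles in the two graphs. Taking $u_f=4$ identifies $Z$ with the partition function of a Potts model in which a face has weight 5 if the spins agree along both diagonals, and weight 1 otherwise.

Let $Z_{a,b}$ be the partition function of this model on an array of $a\times b$ spins with free boundaries. Joining two arrays only adds face weights, which are at least 1. So $Z_{a,b}$ is supermultiplicative in each index, and $Z_{a,b}^{1/ab}$ converges to its supremum. Closing an $n\times n$ array into a torus multiplies each term by at most $5^{2n}$. This proves that $\kappa$ exists and that

$$Z_{a,b}\le\kappa^{ab}\qquad\text{for all }a,b.\tag{2.6}$$

For two rows $\sigma,\sigma'$ of $a$ spins, define

$$T_u(\sigma,\sigma')=\prod_{i=1}^{a-1}\left(1+u\,\delta_{\sigma_i,\sigma'_{i+1}}\delta_{\sigma_{i+1},\sigma'_i}\right).\tag{2.7}$$

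The matrix $T_4$ is symmetric with positive entries, and $Z_{a,b}=\langle\mathbf 1,T_4^{\,b-1}\mathbf 1\rangle$, where $\mathbf 1$ is the vector with all entries 1. Letting $b\to\infty$ in (2.6) shows that its largest eigenvalue is at most $\kappa^a$. Hence for every real vector $\phi\neq0$,

$$\kappa^a\ge\frac{\langle\phi,T_4\phi\rangle}{\langle\phi,\phi\rangle}.\tag{2.8}$$

## 3. Lower Bound on the Folding Entropy

### 3.1. The Trial Vector

We choose

$$\phi=T_{16/3}\,\mathbf 1.\tag{3.1}$$

This is one row of faces summed over its outer spins. Its fugacity is raised above the bulk value 4 to imitate the rows that have been left out.

The denominator of (2.8) is now the partition function of a strip with two rows of faces, and the numerator is that of a strip with three. By (2.5), they equal $4^{3a}$ and $4^{4a}$ respectively, times a sum over $\omega$. In this sum each independent cycle has weight 4, and an open face has weight

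$$y=\tfrac13\ \text{ in an outer row},\qquad x=\tfrac14\ \text{ in the middle row}.$$

Let $\lambda_2$ and $\lambda_3$ be the growth rates per column of the two sums. Taking $a\to\infty$ in (2.8) and using (2.4) gives

$$e^{4s}\ge\frac{2\lambda_3}{\lambda_2}.\tag{3.2}$$

We compute these rates by adding one column of faces at a time. Let $p_0,p_1,\ldots$ be the vertices on the right side of the strip built so far, and $q_0,q_1,\ldots$ the new vertices. If the $j$-th new face is open, it adds the edges $p_{j-1}q_j$ and $p_jq_{j-1}$. Two vertices of a column can be connected only if their indices have the same parity.

### 3.2. The Strip with Two Rows

Let $\alpha=1$ if $p_0$ is connected to $p_2$, and $\alpha=0$ otherwise.

If at most one new face is open, no cycle is created and $q_0$ is not connected to $q_2$. These cases have total weight $1+2y$.

If both faces are open, then $q_0$ is connected to $q_2$ through $p_1$. The path $p_0q_1p_2$ closes a cycle exactly when $\alpha=1$, so the weight is $4^\alpha y^2$.

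With rows indexed by the old state and columns by the new one, the transfer matrix is

$$M_2=\begin{pmatrix}1+2y&y^2\\1+2y&4y^2\end{pmatrix}=\frac19\begin{pmatrix}15&1\\15&4\end{pmatrix}.\tag{3.3}$$

Its largest eigenvalue is

$$\lambda_2=\frac{19+\sqrt{181}}{18}<\frac{16.22682}{9}.\tag{3.4}$$

### 3.3. The Strip with Three Rows

The state is now a pair $(\alpha,\beta)$. Here $\alpha$ records whether $p_0$ is connected to $p_2$, and $\beta$ whether $p_1$ is connected to $p_3$. The eight configurations of the new column act as shown in Table I.

| Open faces | New state | Total weight |
|---|---|---|
| at most one | $(0,0)$ | $1+2y+x$ |
| 1 and 2 | $(1,0)$ | $4^{\alpha}xy$ |
| 2 and 3 | $(0,1)$ | $4^{\beta}xy$ |
| 1 and 3 | $(\beta,\alpha)$ | $y^2$ |
| all three | $(1,1)$ | $4^{\alpha+\beta}xy^2$ |

**Table I:** The effect of one column on the state $(\alpha,\beta)$.

The powers of 4 come from the paths $p_0q_1p_2$ and $p_1q_2p_3$, which close a cycle when $\alpha=1$ and when $\beta=1$ respectively. In the fourth line the new edges are $p_0q_1$, $p_1q_0$, $p_2q_3$ and $p_3q_2$. They create no cycle and exchange the two connections.

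The table is symmetric under reflection of the strip, so it suffices to keep track of $\alpha+\beta\in\{0,1,2\}$. This gives

$$M_3=\begin{pmatrix}1+2y+x+y^2&2xy&xy^2\\1+2y+x&5xy+y^2&4xy^2\\1+2y+x&8xy&y^2+16xy^2\end{pmatrix}=\frac1{36}\begin{pmatrix}73&6&1\\69&19&4\\69&24&20\end{pmatrix}.\tag{3.5}$$

The characteristic polynomial of $36M_3$ is

$$P(t)=t^3-112\,t^2+2648\,t-14453.$$

Since $P(81.782)=-1.178\ldots$ is negative, $P$ has a real root above $81.782$. Therefore

$$\lambda_3>\frac{81.782}{36}.\tag{3.6}$$

### 3.4. The Lower Bound

Both $M_2$ and $M_3$ have positive entries, so their largest eigenvalues are indeed the growth rates in (3.2). Substituting (3.4) and (3.6), we find

$$e^{4s}>\frac{81.782}{32.45364}>2.51996,\qquad\text{hence}\qquad s>0.23106.\tag{3.7}$$

In particular $s>\frac13\log2=0.231049\ldots$

## 4. Upper Bound on the Folding Entropy

### 4.1. Comparison with the Dense Loop Gas

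We return to the torus and write

$$W=\sqrt{W_AW_B},\qquad W_A=4^{|\omega|}16^{k_A},\qquad W_B=4^{|\omega|}16^{k_B}.\tag{4.1}$$

The sums $Z_A=\sum_\omega W_A$ and $Z_B=\sum_\omega W_B$ are equal, since a unit translation exchanges $A$ and $B$. By (2.2), $Z_A$ equals $2^{n^2}\sum4^{N_b}$ up to a bounded factor.

This last sum is the dense loop gas with weight 4 per loop. It is equivalent to the six-vertex model with weights $(1,1,\sqrt6)$ [12]. The equivalence changes the weight of the non-contractible loops, but there are only $O(n)$ of these. The free energy of that six-vertex model is classical [12], and a full proof is given in [13, Corollary 1.4]. With $\theta=\log(2+\sqrt3)$, it yields

$$\lim_{n\to\infty}\frac{\log Z_A}{n^2}=\log2+F,\qquad F=\frac\theta2+\sum_{m\ge1}\frac{e^{-m\theta}\tanh m\theta}{m}=0.934112\ldots\tag{4.2}$$

The Cauchy-Schwarz inequality $Z\le\sqrt{Z_AZ_B}$ gives $s\le F/4$, which is the upper bound in (1.1). We now show that this inequality loses an explicit exponential factor.

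### 4.2. Active Faces

Let $f$ be a face, $v$ one of its corners and $v'$ the opposite corner. Consider the two events

- $O(f,v)$: the three faces around $v$ other than $f$ are open;
- $C(f,v')$: the three faces around $v'$ other than $f$ are closed.

We call $f$ *active* if both events hold for some corner $v$. The four choices of $v$ are mutually exclusive, because they prescribe different states for the four faces sharing an edge with $f$.

Suppose that $f$ is active with $v,v'\in A$. When $f$ is closed, $v'$ is isolated, so opening $f$ lowers $k_A$ by one. The $B$-diagonals of the three open faces around $v$ already join the two $B$-corners of $f$, so opening $f$ leaves $k_B$ unchanged. Thus opening $f$ multiplies $(W_A,W_B,W)$ by $(\frac14,4,1)$. If $v,v'\in B$, the factors are $(4,\frac14,1)$. In both cases they do not depend on the state of any further face.

Let $U$ be the set of $n^2/4$ faces whose two coordinates are even. No two of them share a vertex, so the activity of a face of $U$ is determined by the faces outside $U$. Let $M(\omega)$ be the number of active faces in $U$.

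Group together the configurations that differ only on the active faces of $U$. Each class $\mathcal K$ has a constant value of $M$ and contains $2^M$ configurations, all with the same weight $W_0$. Summing over the active faces independently gives

$$\sum_{\mathcal K}W=2^MW_0,\qquad\Big(\sum_{\mathcal K}W_A\Big)\Big(\sum_{\mathcal K}W_B\Big)=\big(1+\tfrac14\big)^M(1+4)^M\,W_0^2.$$

It follows that

$$\sum_{\mathcal K}\big(\tfrac54\big)^MW=\Big(\sum_{\mathcal K}W_A\Big)^{1/2}\Big(\sum_{\mathcal K}W_B\Big)^{1/2}.$$

We apply the Cauchy-Schwarz inequality to the sum over classes, and then Jensen's inequality for the probability measure $\mu=W/Z$. The result is

$$Z\,\big(\tfrac54\big)^{\langle M\rangle}\le\sum_\omega\big(\tfrac54\big)^{M}W\le Z_A,\tag{4.3}$$

where $\langle M\rangle$ is the mean of $M$ under $\mu$.

### 4.3. Density of Active Faces

We use the FKG inequality [14] in the following form. Consider a positive weight on the subsets of a finite set. If the factor gained by adding an element never decreases when the subset grows, then any two increasing functions are positively correlated, and so are any two decreasing functions.

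Opening a face multiplies $W$ by $4^{1-r}$, where $r\in\{0,1,2\}$ is the number of its diagonals that join distinct clusters. Opening other faces can only lower $r$, so FKG applies to $\mu$. By translation invariance all faces are open with the same probability $\rho$. Hence

$$\mu\big(O(f,v)\big)\ge\rho^3,\qquad\mu\big(C(f,v')\big)\ge(1-\rho)^3.\tag{4.4}$$

Next fix all faces except the four around $v$, and let $J$ be the set of open faces among these four. Opening one of them multiplies $W$ by at least $1/4$. If the other three are already open, then $r\le1$ and the factor is at least 1. The conditional weight is therefore of the form $w(J)h(J)$, where $h$ is increasing and

$$w(J)=4^{-|J|}\quad\text{for }|J|\le3,\qquad w(J)=4^{-3}\quad\text{for }|J|=4.$$

FKG applies to $w$, so the factor $h$ can only raise the probability of an increasing event. Consequently

$$\mu\big(O(f,v)\mid\text{faces not around }v\big)\ge\frac{2\cdot4^{-3}}{(5/4)^4+3\cdot4^{-4}}=\frac2{157}.\tag{4.5}$$

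The same argument applies to the set of closed faces around $v'$. Closing a face multiplies $W$ by $4^{r-1}\ge1/4$. If the other three faces are closed, this isolates $v'$, so $r\ge1$ and the factor is at least 1. Hence

$$\mu\big(C(f,v')\mid\text{faces not around }v'\big)\ge\frac2{157}.\tag{4.6}$$

The event $C(f,v')$ involves no face around $v$, and $O(f,v)$ involves no face around $v'$. Combining (4.4), (4.5) and (4.6), we get

$$\mu\big(O(f,v)\cap C(f,v')\big)\ge\frac2{157}\max\big\{\rho^3,(1-\rho)^3\big\}\ge\frac1{628}.$$

Summing over the four corners and the $n^2/4$ faces of $U$ gives

$$\langle M\rangle\ge\frac{n^2}{628}.\tag{4.7}$$

### 4.4. The Upper Bound

We insert (4.7) into (4.3), take logarithms and let $n\to\infty$. By (2.4) and (4.2),

$$s\le\frac14\Big(F-\frac1{628}\log\frac54\Big)<\frac{0.934114-0.000355}{4}<0.23344.\tag{4.8}$$

Together with (3.7), this proves (1.3).

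## 5. Discussion and Conclusion

In terms of the partition function per triangle $z=e^s$, our result reads

$$1.25993<z<1.26294,$$

whereas the value extrapolated in [3] is $1.2586(1)$.

The data of [3] suggest why that extrapolation fell short. The eigenvalue ratios in its Table III decrease up to width 6, where they appear to settle at $1.258630$. They then rise to $1.258697$ and $1.258807$, with growing increments. The apparent limit was thus a minimum of the sequence. The Mayer expansion in the same paper gave $s\simeq0.231$, which agrees with (1.3) to the digits quoted.

We have not found $s$ in closed form, and our two bounds are of unequal strength. The gain in the upper bound is small, because Sect. 4 counts only one local pattern and bounds its frequency crudely. We expect the true entropy to lie close to the lower end of (1.3), but we have not proved this. Larger trial vectors of the kind used in [10] can be inserted directly into (2.8) to raise the lower bound further. A comparably sharp upper bound remains open.
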